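\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\newcommand{\bE}{\mathbb E}
\newcommand{\bC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\hS}{{\widehat S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title[Random states are determined by their half-body marginals]{On the determination of multipartite random quantum states\\ by their half-body marginals}
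\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a random pure state of $n=2r\geq 6$ systems of large dimension is, with high probability, the only state, pure or mixed, having its marginals on $r$ systems. Twenty such marginals suffice. This disproves a lower bound stated by Jones and Linden, and shows that in large local dimension $k$-body marginals determine a typical state of $n\geq5$ systems exactly when $k\geq n/2$. We construct an $r$-body Hamiltonian with bounded terms and a constant spectral gap whose ground state is the random state, so the determination is also stable, with a constant independent of the dimension. The proof rests on operator norm estimates for Wick-ordered Gaussian tensor networks of polylogarithmic size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It has been known since the early days of quantum theory that the state of a composite system is not fixed by the states of its parts: the four Bell states, for instance, have the same one-qubit marginals. The situation changes when the parts overlap. Linden, Popescu and Wootters \cite{LPW02} found that almost every pure state of three qubits is the only density matrix compatible with its two-qubit marginals, and Linden and Wootters \cite{LW02} showed that, for many parties, marginals on about two thirds of them are enough.

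We say that a pure state is \emph{determined} by a family of marginals if no other density matrix, \emph{pure or mixed}, has the same marginals. This is the property needed to certify a state from measurements on subsystems, since the purity of a laboratory state cannot be taken for granted. It is also necessary for the state to be the unique ground state of a Hamiltonian whose terms act on those subsystems. The basic question of the subject is the following.

\medskip

\emph{For which $k$ is a random pure state of $n$ systems determined by its marginals on $k$ systems?}

\medskip

Jones and Linden \cite{JL05} proved that $k=\lceil n/2\rceil+1$ is enough. They also stated, on the basis of a parameter count, that $k=\lfloor n/2\rfloor$ is not. After the case of odd $n$ and $k=(n+1)/2$ had been settled positively \cite{HCLZ18}, the threshold was regarded as known to be $\lfloor n/2\rfloor+1$, see \cite[Section I]{ZSZ24}. We show that, in large local dimension, this is wrong for every even $n\geq6$. Here are our two main results, in informal terms; the precise versions are Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold}.

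\begin{theorem*}
Let $\psi$ be a random pure state of $2r\geq6$ systems of dimension $N$. Choose any ten ways of splitting the systems into two halves. With probability tending to one as $N\to\infty$, the twenty corresponding marginals determine $\psi$. Moreover, $\psi$ is the unique ground state of a Hamiltonian with twenty terms of norm at most $5$, one on each half, and with spectral gap at least $2/5$.
\end{theorem*}

\begin{theorem*}
For fixed $n\geq5$ and $N\to\infty$, the probability that a random pure state of $n$ systems of dimension $N$ is determined by its $k$-body marginals tends to $1$ if $k\geq n/2$, and to $0$ if $k<n/2$.
\end{theorem*}

Four systems have only three balanced bipartitions, and we do not decide the case $n=4$, $k=2$.

The paper makes three contributions. The first is the corrected threshold. The second is stability: a density matrix whose twenty marginals are $\epsilon$-close in trace norm to those of $\psi$ has fidelity at least $1-250\epsilon$ with $\psi$. These marginals consist of $20N^n$ real numbers, about ten times the dimension of the manifold of pure states. The third is a method for bounding the operator norms of tensor network polynomials in a Gaussian tensor, with no logarithmic loss and with constants polynomial in the degree. We need it because an exact parent Hamiltonian is obtained here from an infinite series of such polynomials.

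Let us now situate these results in the literature. The positive results on determination among all states in \cite{LW02,JL05,CDJ13,HCLZ18} use marginals on more than half of the systems. Such marginals have large kernels, which impose linear conditions on any compatible state. A half-body marginal of a random state has full rank, so this mechanism is not available. For half-body marginals, only the weaker property of uniqueness \emph{among pure states} was known. It was obtained by Wyderka, Huber and G\"uhne \cite{WHG17} for four parties and by Zhang, Shi and Zhang \cite{ZSZ24} for all even $n\geq4$. The use of gapped parent Hamiltonians for certification goes back to \cite{CPF10}; see \cite{YSCZ26} for a general study of robustness.

On the technical side, we count loops colour by colour in Wick expansions, as is done in \cite{CN11} and, for overlapping marginals, in \cite{DLN18}. The latter paper proves that the half-body marginals are asymptotically free, and Lemma~\ref{lem:caps}(c) below is a Hilbert space form of that fact. Convergence in moments does not detect isolated eigenvalues, which are what matters here. Expansions in nearly orthogonal graphs are used in \cite{AMP16,KMW24}. Our product estimate is an inequality of Haagerup type \cite{Haa79}, and passing from such inequalities to norm bounds by taking powers is a known device, see for instance \cite{LM22}. The limiting operators are modelled on the creation operators of free probability \cite{NS06}. Correcting an approximate certificate by a Neumann series is familiar from matrix completion \cite{CT10}.

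The plan is as follows. Section~\ref{sec:results} contains the precise statements. In Section~\ref{sec:wick} we compare polynomial operators in a Gaussian tensor with operators on a fixed Hilbert space spanned by graphs. In Section~\ref{sec:limit} we construct an approximate parent Hamiltonian on that space and bound its gap. In Section~\ref{sec:exact} we correct it to an exact one at finite $N$.

\section{Marginals and parent Hamiltonians}\label{sec:results}

In this section we fix the notation, state the main theorem, and derive its consequences.

\subsection{Random states and their flattenings}
The number of systems $n=2r$ is fixed, $N\to\infty$, and $D=N^r$. A \emph{half} is a subset $S\subset\{1,\ldots,n\}$ of size $r$, and $\hS$ is its complement. A tensor $x\in\cV:=(\bC^N)^{\otimes n}$ can be read as a $D\times D$ matrix $x_S$, whose rows are indexed by the systems in $S$. Thus $x_\hS=x_S^\top$. We write $\tr=D^{-1}\Tr$, and we normalize the scalar product of $\cV$ by
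$$\langle x,y\rangle=\tr(x_S^*y_S),$$
which does not depend on $S$. Hilbert space norms are denoted by $|\cdot|$ and operator norms by $\|\cdot\|$, so that $|x|\leq\|x_S\|\leq\sqrt D\,|x|$. A $D\times D$ matrix $A$ acting on the systems in $S$ defines an operator $A^{[S]}$ on $\cV$, with $(A^{[S]}x)_S=Ax_S$.

Let $X\in\cV$ have independent centered complex Gaussian entries of variance $1/D$. Then $\psi=X/|X|$ is a uniformly distributed pure state. We denote by $\rho$ the projection on $\bC\psi$, and by $\sigma_S$ the marginal on $S$ of a density matrix $\sigma$. An event holds \emph{with high probability} if its probability tends to one. We shall use the standard fact that $\|X_S\|\leq3$ with high probability.

\subsection{The main theorem and its consequences}
Throughout, $\cF$ is a fixed family of halves which is closed under complementation, and
$$m:=|\cF|\geq20.$$
Such a family exists exactly when $r\geq3$.

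\begin{theorem}\label{thm:main}
With high probability, there are Hermitian matrices $(H_S)_{S\in\cF}$ with $\|H_S\|\leq5$ such that $\psi$ is the unique ground state of $H=\sum_{S\in\cF}H_S^{[S]}$, with spectral gap at least $m/50$.
\end{theorem}

\begin{corollary}\label{cor:stable}
With high probability, every density matrix $\sigma$ on $\cV$ satisfies
$$1-\Tr(\sigma\rho)\leq\frac{250}{m}\sum_{S\in\cF}\|\sigma_S-\rho_S\|_1 .$$
In particular, $\psi$ is determined by its marginals on the halves in $\cF$.
\end{corollary}

\begin{proof}
We have $\frac m{50}(1-\Tr(\sigma\rho))\leq\Tr H(\sigma-\rho)=\sum_S\Tr H_S(\sigma_S-\rho_S)\leq5\sum_S\|\sigma_S-\rho_S\|_1$.
\end{proof}

\begin{corollary}\label{cor:threshold}
Fix $n\geq5$, even or odd, and $1\leq k\leq n$. If $k\geq n/2$, a random pure state in $(\bC^N)^{\otimes n}$ is determined by its $k$-body marginals with high probability. If $k<n/2$, this event has probability zero for all large $N$.
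\end{corollary}

\begin{proof}
Let $k\geq n/2$. For even $n$ we apply Corollary~\ref{cor:stable}. For odd $n$ we use the result of \cite{HCLZ18} that almost every pure state is determined by two of its marginals on $(n+1)/2$ systems.

For $k<n/2$ the argument is the dimension count of \cite{LW02}. The determined pure states form a semialgebraic set, on which the polynomial map sending a state to its $k$-body marginals is injective. This set has therefore dimension at most $\binom nkN^{2k}$. For large $N$ this is less than the dimension $2N^n-2$ of the manifold of pure states.
\end{proof}

\begin{remark}
The lower bound of \cite{JL05} is obtained by showing that the equations for a compatible mixed state are fewer than the unknowns. These are real polynomial equations, and such a system can nevertheless have a single solution, as happens when a combination of the equations is a sum of squares. The Hamiltonian of Theorem~\ref{thm:main} provides such a combination. The bound also fails for $6n'$ qubits and $n'$ large, as one sees by grouping the qubits into six blocks.
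\end{remark}

\begin{remark}
At $k=n/2$, ``with high probability'' cannot be improved to ``almost surely''. If $N\geq n$ is a prime power, the uniform superposition of the words of a $[2r,r]$ Reed--Solomon code is a pure state $\rho_0$ whose half-body marginals are maximally mixed. For every pure state $\rho$ close enough to $\rho_0$, the matrix $N^{-n}I+\rho-\rho_0$ is a density matrix of full rank with the same half-body marginals as $\rho$.
\end{remark}

\section{The Wick calculus of Gaussian tensor networks}\label{sec:wick}

In this section we reduce norm estimates at finite $N$ to estimates which no longer involve $N$. Constants, including those in $O(\cdot)$, may depend on $r$. We denote by $X'$ an independent copy of $X$, which will serve as a test vector.

\subsection{Networks}

\begin{definition}
A \emph{network} consists of finitely many vertices, $r$ row ports and $r$ column ports, joined by edges according to the following rules.
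\begin{itemize}
\item A vertex has a \emph{shade} (white or black), a \emph{species} ($X$ or $X'$), and one half-edge of each \emph{colour} $1,\ldots,n$. Half-edges inherit the shade of their vertex.
\item A port has a colour and a shade. The row ports have distinct colours and a common shade, and so do the column ports.
\item The edges form a perfect matching of the half-edges and ports. An edge joins two objects of the same colour and of opposite shades.
\item The \emph{closed components}, that is the connected components without ports, are linearly ordered, and each has a marked vertex.
\end{itemize}
Networks are considered up to isomorphism. The \emph{size} of a network is its number of vertices. A network is \emph{reduced} if it has no closed component.
\end{definition}

A network has no non-trivial automorphism, since an automorphism of a connected edge-coloured graph which fixes a vertex or a port is the identity.

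The \emph{value} $\ev(f)$ of a network $f$ is a random $D\times D$ matrix. To define it, put an index in $\{1,\ldots,N\}$ on each edge, the indices at the ports being the row and column indices. A white vertex stands for the corresponding entry of $X$ or $X'$, and a black vertex for its conjugate. We take the \emph{Wick-ordered} product of these Gaussian variables and sum over the indices of the edges which do not end at a port. An edge between two ports gives a Kronecker delta. We extend $\ev$ linearly to finite formal combinations $F=\sum_fF(f)f$ of networks with the same ports. The size of $F$ is the largest size occurring in it.

A network without vertices is denoted by $\mathbf 1$; its value is the identity matrix. The network $f^\dagger$ is obtained from $f$ by exchanging rows and columns and reversing all shades. We extend $\dagger$ antilinearly, so that $\ev(F^\dagger)=\ev(F)^*$. A \emph{tensor network} is a network whose ports are black and carry all $n$ colours, and in which we forget the distinction between rows and columns. Its value lies in $\cV$, and reading the ports with colours in $S$ as rows gives $\ev(f)_S$. The tensor networks with one vertex are denoted by $o$ and $o'$; their values are $X$ and $X'$.

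For a set $U$ of vertices, let $\partial U$ be the set of half-edges of $U$ which are not joined to a vertex of $U$. The function $U\mapsto|\partial U|$ is submodular, as are all cut functions.

\begin{lemma}\label{lem:charge}
Suppose that $\partial U$ contains a set $B$ of $j\leq r$ half-edges of distinct colours. Then $|\partial U|\geq2j$. In case of equality, either the colours of $\partial U\setminus B$ are those of $B$, or $j=r$ and they are the $r$ other colours. The first case occurs if and only if $U$ has as many white as black vertices.
\end{lemma}

\begin{proof}
Let $q$ be the number of white vertices of $U$ minus the number of black ones. In each colour, the number of white half-edges of $\partial U$ minus the number of black ones equals $q$. If $q=0$, each colour of $B$ occurs at least twice in $\partial U$. If $q\neq0$, all $2r$ colours occur.
\end{proof}

\subsection{Exact expression for the products}
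Suppose that the column ports of $f$ and the row ports of $g$ have the same colours and opposite shades. Joining them gives the \emph{concatenation} $fg$, which has $r$ \emph{junction edges}, of distinct colours.

A \emph{contraction} is a bijection $\pi:U\to U'$ from a set of vertices of $f$ to a set of vertices of $g$, which preserves species and reverses shades. Given $\pi$, delete $U\cup U'$ from $fg$ and, for each $v\in U$ and each colour, splice the edges of that colour at $v$ and $\pi(v)$. This produces a number $L(\pi)$ of loops without vertices, which we discard, and a network $[f,g,\pi]$. We list its closed components as follows: first those of $f$ which avoid $U$, then those of $g$ which avoid $U'$, and then the \emph{new} ones, ordered and marked by any fixed rule. The product formula for Wick monomials \cite[Theorem 3.15]{Jan97} states that a product of two Wick monomials is the sum, over all partial pairings between their factors, of the covariances of the pairs times the Wick product of the unpaired factors. It gives
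\begin{equation}\label{eq:wick}
\ev(f)\ev(g)=\ev(f*g),\qquad f*g:=\sum_\pi N^{-e(\pi)}[f,g,\pi],\qquad e(\pi):=r|U|-L(\pi).
\end{equation}

We sort the half-edges of $U$ into three classes. A half-edge at $v$ is \emph{direct} if it is joined to $\pi(v)$ in $fg$. It is \emph{inner} if it is joined to some $v'\in U$ and the edge of the same colour at $\pi(v)$ goes to $\pi(v')$. Otherwise it is \emph{loose}. We use the same names for the corresponding half-edges of $U'$.

\begin{lemma}\label{lem:deficit}
Let $j$ and $\beta$ be the numbers of direct and loose half-edges of $U$. Then $j\leq r$ and
$$0\leq\frac{\beta-j}6\leq e(\pi)\leq\frac{\beta-j}2 .$$
If $e(\pi)=0$, then $|\partial U|=2j$, all edges within $U$ are inner, and there is no new closed component.
\end{lemma}

\begin{proof}
Let $B$ be the set of half-edges of $U$ joined to column ports of $f$. It contains the direct half-edges, so $j\leq|B|\leq r$. By Lemma~\ref{lem:charge}, $\partial U\setminus B$ has at least $|B|$ elements. They lead to row ports or to undeleted vertices of $f$, so they are loose and lie on no loop.

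Each direct half-edge lies on a loop of its own, and the $\iota$ inner half-edges lie in pairs on $\iota/2$ loops. Let $L'$ be the number of other loops. A loop is monochromatic, so it uses at most one junction edge. Hence a loop through one half-edge of $U$ comes from a direct half-edge, and a loop through two comes from an inner pair. Each of the other loops passes through at least three loose half-edges of $U$, so $0\leq3L'\leq\beta-j$. Since $2r|U|=\iota+j+\beta$, we have $e(\pi)=(\beta-j)/2-L'$, and the inequalities follow.

If $e(\pi)=0$, then $\beta=j$. This forces $|B|=j$, and the loose half-edges are exactly the $j$ elements of $\partial U\setminus B$. Consider the edges of $f$ which join an undeleted vertex to $U$ or to a column port. By the equality case of Lemma~\ref{lem:charge}, there are at most $r$ of them and their colours are distinct. Let $W$ be the set of vertices of $f$ in a closed component of $[f,g,\pi]$. Then $\partial W$, computed in $f$, lies on these edges, and Lemma~\ref{lem:charge} gives $|\partial W|\geq2|\partial W|$. So $W$ is a union of closed components of $f$ avoiding $U$. The same holds for $g$, and therefore the component is not new.
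\end{proof}

\subsection{The asymptotic regime}
Let $u(\pi)$ be the number of closed components of $f$ and $g$ which meet $U\cup U'$. We call $\pi$ \emph{leading} if $e(\pi)=u(\pi)=0$, and we denote by $f\cdot g$ the part of $f*g$ coming from leading contractions. It does not depend on $N$. By Lemma~\ref{lem:deficit}, it is obtained by multiplying the reduced parts of $f$ and $g$, which gives a combination of reduced networks, and by concatenating the lists of closed components. We extend $*$ and $\cdot$ bilinearly.

We give closed components a weight which grows faster than any power of $\log N$ and more slowly than any power of $N$. Let $F_a$ be the part of $F$ supported on networks with $a$ closed components, and let $|F_a|$ be the $\ell^2$ norm of its coefficients. We set
$$\|F\|_*:=\sum_{a\geq0}\Lambda^a|F_a|,\qquad\Lambda:=\exp\sqrt{\log N}.$$

\begin{proposition}\label{prop:product}
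There is a constant $C$ such that, for $N$ large, $2\leq s\leq\log^4N$, and all $F,F'$ of size at most $s$ which can be multiplied,
$$\|F\cdot F'\|_*\leq s^C\|F\|_*\|F'\|_*,\qquad\|F*F'-F\cdot F'\|_*\leq\Lambda^{-1/2}\|F\|_*\|F'\|_* .$$
\end{proposition}

\begin{proof}
We may assume that $F=F_a$ and $F'=F'_{a'}$. Fix the values of $e=e(\pi)$, of $u=u(\pi)$, and of the number $u'$ of new closed components, and put $M=1+e+u$. We claim that, for any square-summable function $Z$ on networks,
\begin{equation}\label{eq:triangle}
\sum_{(f,g,\pi)}|F(f)|\,|F'(g)|\,|Z([f,g,\pi])|\leq s^{O(M)}|F|\,|F'|\,|Z|,
\end{equation}
where the sum is over the triples with these parameters.

Given a triple, cut all edges of $f$ and $g$ which end at a port or contain a loose half-edge, and discard the ports. By Lemma~\ref{lem:deficit}, this cuts $O(1+e)$ edges. We are left with three graphs with dangling half-edges: a graph $\alpha$ on $U$, a graph $\varphi$ on the other vertices of $f$, and a graph $\gamma$ on the vertices of $g$ outside $U'$. The graph left on $U'$ is a copy of $\alpha$ with reversed shades. The closed components of $f$ and $g$ which avoid $U\cup U'$ are components of $\varphi$ and $\gamma$, and they keep their order and their marks. Every other component of $\alpha,\varphi,\gamma$ has a dangling half-edge or is one of the components counted by $u$. There are thus $O(M)$ of these, and we order and mark them arbitrarily. The three graphs now have no non-trivial automorphisms, so we can fix a numbering of the vertices in each isomorphism class. Note also that each new closed component contains a dangling half-edge. Together with Lemma~\ref{lem:deficit}, this gives $u'=O(e)$.

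To rebuild $f$ from $(\alpha,\varphi)$, it suffices to know the partner of each port and dangling half-edge, and the mark and the position in the list of each closed component meeting $U$. Similar data rebuild $g$ from $(\alpha,\gamma)$ and $[f,g,\pi]$ from $(\varphi,\gamma)$. Let $\omega$ be the collection of all these data. It takes $s^{O(M)}$ values. For fixed $\omega$, the triple $(f,g,\pi)$ is determined by $(\alpha,\varphi,\gamma)$, and we have three maps
$$(\alpha,\varphi)\mapsto f,\qquad(\alpha,\gamma)\mapsto g,\qquad(\varphi,\gamma)\mapsto[f,g,\pi],$$
defined on the pairs which occur. Their fibres have size $s^{O(M)}$. Indeed, a preimage is specified by $O(M)$ edges to cut, by $O(M)$ ordered marks, by the assignment of the newly marked components to the two graphs and, for the third map, by the place where the list of closed components is divided.

Composing these maps with $|F(\cdot)|$, $|F'(\cdot)|$ and $|Z(\cdot)|$ gives three matrices $P,Q,R$, with Hilbert--Schmidt norms at most $s^{O(M)}$ times $|F|$, $|F'|$ and $|Z|$. By the Cauchy--Schwarz inequality, $\sum_{\alpha,\varphi,\gamma}P_{\alpha\varphi}Q_{\alpha\gamma}R_{\varphi\gamma}$ is at most the product of these norms. Summing over $\omega$ proves \eqref{eq:triangle}.

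The network $[f,g,\pi]$ has $a+a'-u+u'$ closed components. Hence, for some constant $C$, the terms of $F*F'$ with given $(e,u)$ have total norm at most
$$s^C\left(\frac{s^C}\Lambda\right)^u\left(\frac{s^C\Lambda^C}N\right)^e\|F\|_*\|F'\|_* .$$
The case $e=u=0$ is the first inequality. The sum over all other pairs gives the second.
\end{proof}

We also need traces. Suppose that the row and column ports of $f$ have the same colours and opposite shades, and that $w$ edges of $f$ join two ports. Join each row port to the column port of the same colour, discard the $w$ loops, append the at most $r$ new closed components to the list, and take $\mathbf1$ as the reduced part. Let $\tau_Nf$ be $N^{w-r}$ times the resulting network, so that $\ev(\tau_Nf)=\tr(\ev f)I$. Put $\tau_\infty f=f$ if $w=r$, that is if the reduced part of $f$ is $\mathbf1$, and $\tau_\infty f=0$ otherwise. The closing operation has fibres of size $s^{O(1)}$, so for $F$ as in Proposition~\ref{prop:product} and $N$ large,
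\begin{equation}\label{eq:trace}
\|\tau_NF-\tau_\infty F\|_*\leq s^{O(1)}\Lambda^rN^{-1}\|F\|_*\leq\Lambda^{-1/2}\|F\|_* .
\end{equation}

\subsection{Operator norms}
The first consequence of Proposition~\ref{prop:product} is a bound on all the flattenings of a tensor network polynomial.

\begin{corollary}\label{cor:haagerup}
There is a constant $C'$ such that, for $N$ large, $2\leq s\leq\log^2N$, every combination $F$ of tensor networks of size at most $s$ and every half $S$,
$$\bigl(\bE\|\ev(F)_S\|^2\bigr)^{1/2}\leq s^{C'}\|F\|_* .$$
\end{corollary}

\begin{proof}
Let $A=\ev(F)_S$. Put $F^{(0)}=F$, $F^{(1)}=F^\dagger*F$, and $F^{(i+1)}=F^{(i)}*F^{(i)}$ for $i\geq1$. Choose $p$ with $\log N\leq2^p<2\log N$. For $i<p$, Proposition~\ref{prop:product} gives $\|F^{(i+1)}\|_*\leq2(2^is)^C\|F^{(i)}\|_*^2$. Hence
$$\|F^{(p)}\|_*^{2^{-p}}\leq\|F\|_*\prod_{i\geq0}\bigl(2(2^is)^C\bigr)^{2^{-i-1}}=2(2s)^C\|F\|_* .$$
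Non-constant Wick monomials are centered, so $\bE\tr\ev(F^{(p)})$ is the coefficient of $\mathbf1$ in $F^{(p)}$. Therefore
$$\bE\|A\|^{2^p}\leq D\,\bE\tr(A^*A)^{2^{p-1}}\leq D\|F^{(p)}\|_* .$$
We conclude using $D^{2^{-p}}\leq\exp(r)$.
\end{proof}

We call a random real-linear operator $\Phi$ on $\cV$ \emph{admissible} if it is given as a fixed real linear combination of compositions of the following operations:
\begin{itemize}
\item passing from $x$ to $x_S$, or back;
\item multiplying on the left by $\ev(F)$, for a fixed combination $F$ of reduced networks whose vertices all have species $X$;
\item $A\mapsto A^*$ and $A\mapsto\tr(A)I$.
\end{itemize}
The compositions must respect the colours and shades of the ports. Performing the same operations on networks, using $*$, $\dagger$ and $\tau_N$, gives an operator $\Phi_N$ with $\ev(\Phi_NF)=\Phi(\ev F)$. Using $\cdot$, $\dagger$ and $\tau_\infty$ instead gives an operator $\Phi_\infty$, which does not depend on $N$ and preserves the span of the reduced networks.

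Let $\cH$ be the Hilbert space having the reduced tensor networks as an orthonormal basis. For real-linear operators on $\cV$ or $\cH$, self-adjointness and order refer to the scalar product $\re\langle\cdot,\cdot\rangle$.

\begin{proposition}\label{prop:transfer}
Let $\Phi$ be admissible, and suppose that $\Phi_\infty$ has norm at most $\theta$ on $\cH$.
\begin{enumerate}
\item[(a)] Uniformly over $F$ of size at most $\log^2N$,
$$\|\Phi_NF-\Phi_\infty F\|_*=o(1)\|F\|_*\qquad\text{and}\qquad\|\Phi_NF\|_*\leq(\theta+o(1))\|F\|_* .$$
\item[(b)] If $\Phi$ and $\Phi_\infty$ are self-adjoint and $a\leq\Phi_\infty\leq b$ on $\cH$, then for each $\delta>0$ we have $a-\delta\leq\Phi\leq b+\delta$ with high probability.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Proposition~\ref{prop:product} and \eqref{eq:trace}, each elementary operation has norm $(\log N)^{O(1)}$ and differs from its limit by $O(\Lambda^{-1/2})$. This gives the first estimate.

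For the second, we check that $\|\Phi_\infty F\|_*\leq\theta\|F\|_*$. The tensor networks with a given number of closed components span $\cH\otimes\mathcal L$, where $\mathcal L$ is spanned by the lists of closed components. Let $J$ be the antiunitary involution of $\mathcal L$ which reverses the shades. Each composition occurring in $\Phi_\infty$ is either linear and acts trivially on $\mathcal L$, or antilinear and acts on $\mathcal L$ by $J$. In an orthonormal basis of $\mathcal L$ consisting of vectors fixed by $J$, the operator $\Phi_\infty$ is thus a direct sum of copies of its restriction to $\cH$.

(b) After subtracting $(a+b)/2$, it suffices to show that $\|\Phi\|\leq\theta+\delta$ with high probability. Let $p=\lceil\log^{3/2}N\rceil$. The tensor $X'$ is independent of $\Phi$ and isotropic in a real space of dimension $2D^2$, with $\bE|X'|^2=1$. Moreover $\Phi^pX'=\ev(\Phi_N^po')$, and $\Phi_N^po'$ has size $O(p)$. By (a) and Corollary~\ref{cor:haagerup},
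$$\bE\|\Phi\|^{2p}\leq2D^2\,\bE|\Phi^pX'|^2\leq D^2(\log N)^{O(1)}(\theta+o(1))^{2p}.$$
Since $p/\log N\to\infty$, Markov's inequality concludes the proof.
\end{proof}

\section{The limiting Hilbert space: an approximate parent Hamiltonian}\label{sec:limit}

In this section all networks are reduced, and sums over $S$ run over $\cF$. We first describe multiplication on $\cH$ by means of creation operators. We then construct a Hamiltonian for which $o$ is almost an eigenvector, and bound it on the orthogonal complement of $o$. Finally, we prove the invertibility of the operator which will remove the remaining error.

\subsection{Caps and prime networks}

\begin{definition}
A set of vertices is \emph{solid} if each of its non-empty subsets $W$ satisfies $|\partial W|\geq2r$. A network is solid if its vertex set is. An \emph{$S$-cap} of a tensor network is a solid set $U$ with $|\partial U|=2r$ which is joined to all the ports with colours in $S$, and to no other port. A tensor network is \emph{$S$-prime} if it is solid and has no $S$-cap.
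\end{definition}

For example, $o$ is $S$-prime for every $S$. Let $P_S$ be the orthogonal projection of $\cH$ on the span of the networks having an $S$-cap.

\begin{lemma}\label{lem:caps}
\begin{enumerate}
\item[(a)] A concatenation $fg$ is solid if and only if $f$ and $g$ are.
\item[(b)] In a solid tensor network, let $U$ be a proper set of vertices which is joined to all the ports in $S$, with $|\partial U|=2r$. Then $U$ is an $S$-cap and its complement is an $\hS$-cap. In particular, a network is $S$-prime if and only if it is $\hS$-prime.
\item[(c)] If $S'\notin\{S,\hS\}$, then $P_SP_{S'}=0$. Consequently $\sum_SP_S\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Subsets of $f$ or of $g$ have the same boundary in $fg$. If both networks are solid, a set meeting both has boundary at least $4r-2r$, because there are only $r$ junction edges.

(b) If $U$ is joined to $p\geq r$ ports, its complement has boundary $2(2r-p)$. Solidity forces $p=r$.

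(c) Suppose that $U$ is an $S$-cap and $U'$ is an $S'$-cap of the same network. The sets $U\cap U'$, $U\setminus U'$ and $U'\setminus U$ are joined to the ports in $S\cap S'$, $S\setminus S'$ and $S'\setminus S$ respectively. They are therefore non-empty, and their boundaries contain at least $6r$ half-edges in total. Each of these half-edges leads to a port in $S\cup S'$, or lies on one of the at most $2r$ edges which join $U$ or $U'$ to an outside vertex. Their number is thus at most $|S\cup S'|+4r<6r$, a contradiction.
\end{proof}

Fix a half $S$, and read tensor networks with rows in $S$. Let $\cK_S$ be the $\ell^2$ space on the reduced networks having the same ports as $o^\dagger o$. For an $S$-prime network $\zeta$, concatenation on the left defines operators
$$c_S(\zeta):\cK_S\to\cH,\quad h\mapsto\zeta h,\qquad\qquad c_S(\zeta^\dagger):\cH\to\cK_S,\quad h\mapsto\zeta^\dagger h .$$
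We extend $c_S$ linearly in its argument, and we drop the index $S$ when it is clear.

\begin{lemma}\label{lem:creation}
The operators $c(\zeta)$, for $\zeta$ ranging over the $S$-prime networks, are isometries with pairwise orthogonal ranges. The same holds for the operators $c(\zeta^\dagger)$. Moreover,
$$\zeta\cdot h=\bigl(c(\zeta)+c(\zeta^\dagger)^*\bigr)h,\qquad\qquad\zeta^\dagger\cdot h=\bigl(c(\zeta^\dagger)+c(\zeta)^*\bigr)h .$$
\end{lemma}

\begin{proof}
Suppose that $\zeta h=\zeta'h'$, and let $U,U'$ be the vertex sets of $\zeta,\zeta'$ in this network. Both $U\cap U'$ and $U\cup U'$ are joined to all the row ports, so their boundaries have size at least $2r$ by Lemma~\ref{lem:charge}. By submodularity, $|\partial(U\cap U')|=2r$. Lemma~\ref{lem:caps}(b) and primality give $U=U\cap U'=U'$. Hence $\zeta=\zeta'$ and $h=h'$.

In $\zeta\cdot h$, the empty contraction gives $\zeta h$. Consider a leading contraction with non-empty domain $U$. By Lemma~\ref{lem:deficit} and solidity, $2j=|\partial U|\geq2r$, so all $r$ junction edges are direct. By Lemma~\ref{lem:caps}(b), $U$ is the whole of $\zeta$. As all edges within $U$ are inner, $h=\zeta^\dagger h'$ for some $h'$, and the contraction produces $h'$. Conversely, if $h=\zeta^\dagger h'$, this contraction is leading, and it is unique by the argument of the first paragraph. The statements for $\zeta^\dagger$ are proved in the same way.
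\end{proof}

For a tensor network $h$, let $\nu(h)$ be the number of $S\in\cF$ such that all the ports in $S$ are joined to a single vertex of species $X$, that is such that $h$ is in the range of $c_S(o)$. We call $h$ \emph{heavy} if one of its vertices is joined to more than $r$ ports.

\begin{lemma}\label{lem:heavy}
If $h\neq o$, then $\nu(h)\leq m/2$. If $h$ is not heavy, then $\nu(h)\leq2$. A heavy network has no cap, and it is not in the range of $c_S(\zeta)$ for any $S$-prime $\zeta$ with more than one vertex.
\end{lemma}

\begin{proof}
If $h$ is not heavy, at most two vertices are joined to $r$ ports, so $\nu(h)\leq2$. We have $\nu(o')=0$. If $h\notin\{o,o'\}$ is heavy, its heavy vertex $v$ misses at least one port and no other vertex has $r$ ports. So at most one of $S,\hS$ is counted by $\nu(h)$.

For every $S$, a heavy vertex $v$ has a port in $S$ and a port outside $S$, which excludes $S$-caps. If $h=\zeta h'$, then $v$ lies in $\zeta$ and is heavy there. The other vertices of $\zeta$, if there are any, then form a set with boundary less than $2r$, which contradicts solidity.
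\end{proof}

\subsection{Construction of the Hamiltonian}
The sum of the marginals $X_SX_S^*$ has a large expectation in $X$, but $X$ is far from being an eigenvector of it. We therefore perturb each term. Let $\ell_S=\ell_\hS$ be a finite real combination of $S$-prime networks with more than one vertex, all of species $X$. We put
\begin{equation}\label{eq:AB}
A_S=X_SX_S^*+X_S\,\ev(\ell_S)_S^*+\ev(\ell_S)_S\,X_S^*,\qquad\qquad B=\sum_SA_S^{[S]} .
\end{equation}
These operators are admissible and Hermitian. By Lemma~\ref{lem:creation}, the limit of $A_S^{[S]}$ is $1+V_S+V_S^*+M_S$, where
\begin{align*}
V_S&=c(o)c(o^\dagger)+c(o)c(\ell_S^\dagger)+c(\ell_S)c(o^\dagger),\\
M_S&=c(o)c(o)^*+c(o)c(\ell_S)^*+c(\ell_S)c(o)^* .
\end{align*}
Since $\ell_S\perp o$, the same lemma gives
\begin{equation}\label{eq:VM}
\|V_S\|^2=1+2|\ell_S|^2,\qquad\qquad\|M_S\|\leq1+|\ell_S| .
\end{equation}

\begin{proposition}\label{prop:approx}
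For every integer $T\geq1$, one can choose the $\ell_S$ of size at most $2T+1$ so that
$$|\ell_S|^2\leq\varepsilon^2:=\frac2{m-5}\qquad\text{and}\qquad|B_\infty o-2m\,o|^2\leq2m\cdot6^{-T}.$$
\end{proposition}

\begin{proof}
Write $[xy^\dagger z]_S=c_S(x)c_S(y^\dagger)z$. For real combinations of $S$-prime networks, transposition gives $[xy^\dagger z]_\hS=[zy^\dagger x]_S$. We have $V_S^*o=0$ and $M_So=o+\ell_S$. Averaging the terms $S$ and $\hS$, we obtain
\begin{equation}\label{eq:residual}
B_\infty o-2m\,o=\sum_S\bigl([oo^\dagger o]_S+\ell_S+C_S\ell_S\bigr),\qquad C_S\ell:=[o\ell^\dagger o]_S+\tfrac12[\ell o^\dagger o]_S+\tfrac12[oo^\dagger\ell]_S .
\end{equation}
Here $C_S=C_\hS$. If $\ell\perp o$ is a real combination of $S$-prime networks, the three terms of $C_S\ell$ are orthogonal by Lemma~\ref{lem:creation}, so $|C_S\ell|^2=\frac32|\ell|^2$.

We cancel the error created by each bipartition using all the other ones. Define
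$$y_S^0=[oo^\dagger o]_S,\qquad\quad\ell_S^t=-\frac1{m-2}\sum_{S'\notin\{S,\hS\}}y_{S'}^t,\qquad\quad y_S^{t+1}=C_S\ell_S^t .$$
By induction, $y_S^t=y_\hS^t$ is a real combination of solid networks of size $2t+3$ having an $S$-cap. Indeed, if this holds at step $t$, then $\ell_S^t$ is supported on $S$-prime networks by Lemma~\ref{lem:caps}(c), and step $t+1$ follows from Lemma~\ref{lem:caps}(a) and (b).

By Lemma~\ref{lem:caps}(c) again, the vectors $y^t_{S'}$ belonging to different bipartitions are orthogonal. Each of them appears twice in the sum defining $\ell_S^t$. Hence
$$|y_S^t|^2=\Bigl(\frac3{m-2}\Bigr)^t,\qquad\qquad|\ell_S^t|^2=\frac2{m-2}\Bigl(\frac3{m-2}\Bigr)^t .$$
Take $\ell_S=\sum_{t<T}\ell_S^t$. Its terms have different sizes, so they are orthogonal and $|\ell_S|^2\leq2/(m-5)$. Since $\sum_S\ell_S^t=-\sum_Sy_S^t$, the sum in \eqref{eq:residual} telescopes to $\sum_Sy_S^T$. The squared norm of this vector is $2m(3/(m-2))^T\leq2m\cdot6^{-T}$.
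\end{proof}

From now on the $\ell_S$ are those of Proposition~\ref{prop:approx}. We put $v^2=1+2\varepsilon^2$. As $m\geq20$, we have
\begin{equation}\label{eq:constants}
\varepsilon^2\leq\frac2{15},\qquad v^2\leq\frac{19}{15},\qquad\|1+V_S+V_S^*+M_S\|\leq2+2v+\varepsilon<4.7 .
\end{equation}

\subsection{The spectral gap}
The main competitors of $X$ are obtained by applying an operator to one of the $n$ systems. A unitary operator, for instance, leaves half of the marginals unchanged. In $\cH$ these competitors appear as heavy networks. They have no cap, and this limits what they can gain from the operators $V_S$.

\begin{proposition}\label{prop:gap}
For every unit vector $x\in\cH$ orthogonal to $o$, we have $\langle x,B_\infty x\rangle\leq\frac74m+4.56$.
\end{proposition}

\begin{proof}
We must show that
\begin{equation}\label{eq:goal}
\sum_S\bigl(2\re\langle x,V_Sx\rangle+\langle x,M_Sx\rangle\bigr)\leq\frac34m+4.56 .
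\end{equation}
By Lemma~\ref{lem:caps}(a), $B_\infty$ preserves the closed span of the solid networks and that of the non-solid ones. We may thus treat them separately.

\smallskip
\noindent\emph{Solid networks.} The range of $V_S$ lies in that of $P_S$. By Lemma~\ref{lem:caps}(c),
$$\sum_S2|\langle x,V_Sx\rangle|\leq2v\sum_S|P_Sx|\leq2v\sqrt{2m}.$$
Next,
\begin{equation}\label{eq:M}
\langle x,M_Sx\rangle=|c(o)^*x|^2+2\re\langle c(o)^*x,c(\ell_S)^*x\rangle .
\end{equation}
The coefficient of $\mathbf1$ in $c(o)^*x$ is $x(o)=0$. So only coefficients $x(\zeta h)$ with $h\neq\mathbf1$ contribute to \eqref{eq:M}, and such a solid network $\zeta h$ has an $S$-cap by Lemma~\ref{lem:caps}(b). Hence $\langle x,M_Sx\rangle=\langle P_Sx,M_SP_Sx\rangle\leq(1+\varepsilon)|P_Sx|^2$. The left hand side of \eqref{eq:goal} is at most
$$2v\sqrt{2m}+2(1+\varepsilon)\leq3.2\sqrt m+3\leq\tfrac34m+3 .$$

\smallskip
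\noindent\emph{Non-solid networks.} Let $z\in[0,1]$ be the squared norm of the part of $x$ supported on networks which are not heavy. Call a cap \emph{even} if it has as many white as black vertices, and let $Q_S\leq P_S$ be the projection on the networks having an even $S$-cap. The operator $V_S$ is a combination of maps $h\mapsto gh$, with $g=\zeta\zeta'^\dagger$ solid. The vertex set $W$ of $g$ is an even $S$-cap of $gh$, so $V_S=Q_SV_S$.

We claim that, for $h$ not solid, $gh$ has an even $\hS$-cap if and only if $h$ has one. A cap of $h$ of this kind remains one in $gh$. Conversely, let $U$ be an even $\hS$-cap of $gh$. If $U$ meets $W$, then $|\partial(U\cap W)|\geq2r$, so $|\partial(U\cup W)|\leq2r$ by submodularity. The set $U\cup W$ is joined to all $2r$ ports and $gh$ is reduced, so $U\cup W$ contains every vertex. Then $h$ is contained in the solid set $U$, a contradiction. Thus $U$ lies in $h$. By Lemma~\ref{lem:charge}, all its boundary half-edges have colours in $\hS$, so it is an even $\hS$-cap of $h$. This proves the claim.

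Consequently $V_S$ commutes with $Q_\hS$ on the span of the non-solid networks, and
$$|\langle x,V_Sx\rangle|\leq v\,|Q_S(1-Q_\hS)x|+v\,|Q_SQ_\hS x|\,|Q_\hS x| .$$
Put $p_1=\sum_S|Q_S(1-Q_\hS)x|^2$ and $p_2=\frac12\sum_S|Q_SQ_\hS x|^2$. By Lemmas~\ref{lem:caps}(c) and \ref{lem:heavy}, we have $p_1+p_2\leq z$ and $\sum_S|Q_\hS x|^2\leq2$. Applying the Cauchy--Schwarz inequality twice,
\begin{equation}\label{eq:Vbound}
\sum_S2|\langle x,V_Sx\rangle|\leq2v\bigl(\sqrt{mp_1}+2\sqrt{p_2}\bigr)\leq2v\sqrt{(m+4)z}.
\end{equation}

Lemma~\ref{lem:heavy} also gives
$$\sum_S|c_S(o)^*x|^2=\sum_h\nu(h)|x(h)|^2\leq\frac m2(1-z)+2z,\qquad\qquad|c_S(\ell_S)^*x|^2\leq\varepsilon^2z .$$
We insert these bounds in \eqref{eq:M}, using $2ab\leq\frac12a^2+2b^2$ and $2m\varepsilon^2\leq\frac{16}3$. This yields
\begin{equation}\label{eq:Mbound}
\sum_S\langle x,M_Sx\rangle\leq\frac{3m}4(1-z)+3z+\frac{16}3z=\frac{3m}4-\Bigl(\frac{3m}4-\frac{25}3\Bigr)z .
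\end{equation}
Adding \eqref{eq:Vbound} and \eqref{eq:Mbound} and maximizing over $z\geq0$, we bound the left hand side of \eqref{eq:goal} by
$$\frac{3m}4+v^2\,\frac{m+4}{3m/4-25/3}.$$
The last fraction decreases with $m$ and equals $18/5$ at $m=20$. Since $\frac{19}{15}\cdot\frac{18}5=4.56$, the proof is complete.
\end{proof}

\subsection{The linearized marginal map}
To remove the error left by Proposition~\ref{prop:approx}, we shall add to $A_S$ the Hermitian matrices $E_S(\eta)=X_S\eta_S^*+\eta_SX_S^*$, for a suitable tensor $\eta$. Their effect on $X$ is described by the real-linear operator
\begin{equation}\label{eq:G}
G\eta:=\sum_SE_S(\eta)^{[S]}X+\langle X,\eta\rangle X .
\end{equation}
The last term is there to make $G$ invertible, and it will only shift an eigenvalue. By transposition, the $S$-flattening of $E_\hS(\eta)^{[\hS]}X$ is $X_S\bigl(X_S^*\eta_S+(X_S^*\eta_S)^*\bigr)$. Written in this form, $G$ is admissible and self-adjoint. By Lemma~\ref{lem:creation}, its limit is
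$$G_\infty x=\sum_S\Gamma_S^*\bigl(\Gamma_Sx+(\Gamma_Sx)^\dagger\bigr)+x(o)\,o,\qquad\qquad\Gamma_S:=c_S(o^\dagger)+c_S(o)^* .$$

\begin{proposition}\label{prop:G}
The operator $G_\infty$ is self-adjoint, and $\frac1{18}\leq G_\infty\leq9m$.
\end{proposition}

\begin{proof}
Since $\dagger$ is an isometric involution of $\cK_S$, the operator $G_\infty$ is self-adjoint, and
$$\re\langle x,G_\infty x\rangle=\frac12\sum_S|\Gamma_Sx+(\Gamma_Sx)^\dagger|^2+|x(o)|^2 .$$
The upper bound follows from $\|\Gamma_S\|\leq2$.

Consider the pairs $(S,h)$ such that $h$ is not in the range of $c_\hS(o)$. By Lemma~\ref{lem:heavy}, each $h\neq o$ belongs to at least $m/2$ such pairs. For such a pair, the network $o^\dagger h\in\cK_S$ is not of the form $h'^\dagger o$, so it does not occur in $(c_S(o^\dagger)x)^\dagger$. Its coefficient in $\Gamma_Sx+(\Gamma_Sx)^\dagger$ is therefore
$$x(h)+x(oo^\dagger h)+\overline{x(oh^\dagger o)},$$
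the concatenations being taken with rows in $S$. The maps $h\mapsto oo^\dagger h$ and $h\mapsto oh^\dagger o$ are injective, and in both cases the first vertex is an $S$-cap. Put $x^\perp=x-x(o)o$, and take the $\ell^2$ norm over all these pairs. The first term has norm at least $\sqrt{m/2}\,|x^\perp|$. Each of the two others has norm at most $(\sum_S|P_Sx|^2)^{1/2}\leq\sqrt2\,|x^\perp|$. As $\sqrt{10}-2\sqrt2>1/3$, we obtain $\re\langle x,G_\infty x\rangle\geq\frac1{18}|x^\perp|^2+|x(o)|^2$.
\end{proof}

\section{The exact parent Hamiltonian}\label{sec:exact}

In this section we return to finite $N$. The correction $\eta$ is easily seen to be small in $\cV$. What we need is that its flattenings are small in operator norm, and for this we use the polynomial dependence on the size in Corollary~\ref{cor:haagerup}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\delta\leq1/(200m)$. Let $T$ be a large integer, chosen below independently of $N$, and let $A_S$ and $B$ be given by \eqref{eq:AB} and Proposition~\ref{prop:approx}.

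\smallskip
\noindent\emph{First step: the gap.} The operator $\Pi x=x-\langle X,x\rangle X$ is admissible, and $\Pi_\infty$ is the projection on the orthogonal complement of $o$. We apply Proposition~\ref{prop:transfer}(b) to $A_S^{[S]}$ and to $\Pi B\Pi$. By \eqref{eq:constants} and Proposition~\ref{prop:gap}, with high probability,
\begin{equation}\label{eq:step1}
\|A_S\|\leq4.7\quad\text{for all }S\in\cF,\qquad\langle x,Bx\rangle\leq\bigl(\tfrac74m+4.56+\delta\bigr)|x|^2\quad\text{for all }x\perp X .
\end{equation}

\smallskip
\noindent\emph{Second step: the correction.} Let $w=BX-2mX$. Then $w=\ev(R)$, where $R=B_No-2m\,o$ has size at most $2T+3$. By Propositions~\ref{prop:transfer}(a) and \ref{prop:approx}, $\|R\|_*\leq2\sqrt m\,6^{-T/2}$ for $N$ large.

Put $K=1-G/(9m)$ and $\theta=1-1/(200m)$. By Proposition~\ref{prop:G}, $0\leq K_\infty\leq1-1/(162m)$. By Proposition~\ref{prop:transfer}(b), we have $\|K\|\leq\theta$ with high probability. On this event, the equation $G\eta=-w$ has the solution
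$$\eta=-\frac1{9m}\sum_{t\geq0}K^tw .$$
We split the series at $p=\lceil\log^{3/2}N\rceil$. For $t\leq p$, we have $K^tw=\ev(K_N^tR)$, and $K_N^tR$ has size at most $2T+3+2t$. For $N$ large, Proposition~\ref{prop:transfer}(a) gives $\|K_N^tR\|_*\leq\theta^t\|R\|_*$ for all such $t$. By Corollary~\ref{cor:haagerup},
$$\bE\sum_{S\in\cF}\sum_{t\leq p}\|(K^tw)_S\|\leq2m^{3/2}\,6^{-T/2}\sum_{t\geq0}(2T+3+2t)^{C'}\theta^t .$$
The right hand side does not depend on $N$ and tends to $0$ as $T\to\infty$. We fix $T$ so that it is at most $\delta^2$. For the tail of the series, on the event $\|K\|\leq\theta$,
$$\sum_{t>p}\|(K^tw)_S\|\leq\sqrt D\,\frac{\theta^p}{1-\theta}\,|w| .$$
This tends to $0$ in probability, because $\sqrt D\,\theta^p\to0$ and $\bE|w|^2$ is bounded by Corollary~\ref{cor:haagerup}. By Markov's inequality, with probability at least $1-\delta-o(1)$ the tensor $\eta$ exists and
\begin{equation}\label{eq:step2}
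\|\eta_S\|\leq\delta\qquad\text{for all }S\in\cF .
\end{equation}

\smallskip
\noindent\emph{Third step: conclusion.} Assume \eqref{eq:step1}, \eqref{eq:step2}, and $\|X_S\|\leq3$ for all $S\in\cF$. Then $\|E_S(\eta)\|\leq6\delta$ and $|\langle X,\eta\rangle|\leq3\delta$. The Hermitian matrices
$$H_S:=-A_S-E_S(\eta)$$
have norm at most $5$. By \eqref{eq:G} and the equation $G\eta=-w$,
$$-HX=BX+G\eta-\langle X,\eta\rangle X=\bigl(2m-\langle X,\eta\rangle\bigr)X .$$
So $X$ is an eigenvector of the Hermitian operator $-H$, with a real eigenvalue which is at least $2m-3\delta$. On the orthogonal complement of $X$, \eqref{eq:step1} gives $-H\leq\frac74m+4.56+(6m+1)\delta$. Hence $\psi$ is the unique ground state of $H$, with gap at least
$$\frac m4-4.56-(6m+4)\delta\geq\frac m4-4.6\geq\frac m{50}.$$
The event in the statement of the theorem does not involve $\delta$, and we have shown that its probability is at least $1-\delta-o(1)$ for all small $\delta>0$. It therefore holds with high probability.
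\end{proof}

\begin{remark}
We have not tried to minimize the number of marginals. The assumption $m\geq20$ is what Propositions~\ref{prop:gap} and \ref{prop:G} need as written, and it is just enough to include six parties. For four parties $m\leq6$, and both estimates break down. The problem of determination among all states for four parties is raised in \cite{WHG17}, where evidence for a negative answer in small dimension is discussed. For large $N$ it remains open.
\end{remark}

\end{document}
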